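\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\on}{\operatorname}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Unbounded Picard rank with minimal curve constraints]{Unbounded Picard rank for Gorenstein toric Fano varieties with minimal curve constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gorenstein toric Fano varieties carrying a family of minimal rational curves whose degree is close to the dimension. In the smooth case Beheshti--Wormleighton bounded the Picard rank in terms of the codegree of such a family, and they asked what happens when singularities are allowed. We show that a bound exists precisely in codegree at most one. The Picard rank remains unbounded in a fixed codegree for terminal $\Q$-factorial Gorenstein varieties that are smooth in any prescribed codimension, and the inequality conjectured by Chen--Fu--Hwang fails for this class. The examples come from wedges of polytopes built on Egyptian fraction identities.
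\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

The principal bounds on the Picard rank of smooth toric Fano varieties have turned out to be insensitive to Gorenstein singularities. The basic instance is the following, which is due to Casagrande in the $\Q$-factorial case and to He--Nill in general.

\begin{thm*}[\cite{Cas06,HN}]
A Gorenstein toric Fano variety $X$ of dimension $n$ satisfies $\rho(X)\leq 2n$.
\end{thm*}

The generalised Mukai inequality holds for the same class \cite{Cas06,Fuj}. Outside the toric setting, Casagrande \cite{Cas12} proved that
\begin{equation}\tag{$\dagger$}\label{eqn:defect}
\rho(X)-\dim N_1(Z,X)\leq 8
\end{equation}
for every prime divisor $Z$ in a smooth Fano variety $X$, where $N_1(Z,X)\subseteq N_1(X)$ is spanned by the curves in $Z$. Della Noce \cite{DN} extended this to a class of singular Fano varieties that includes the terminal $\Q$-factorial Gorenstein ones.

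This paper concerns bounds of a different kind, which involve rational curves through a general point. A \emph{minimal component} on $X$ is an irreducible component of the space of rational curves that dominates $X$ and whose members through a general point form a complete family. Its \emph{degree} $k$ is the anticanonical degree of its members, and its \emph{codegree} is $q=n+1-k$. For smooth toric Fano varieties of dimension $n\geq3$, Chen--Fu--Hwang \cite{CFH} conjectured that
\begin{equation}\tag{$\ast$}\label{eqn:cfh}
\rho(X)\cdot(k-1)\leq\frac{n(n+1)}{2}.
\end{equation}
Beheshti--Wormleighton \cite{BW} proposed two variants. Their \emph{strong conjecture} is the inequality $\rho(X)\leq 2q+2$. Their \emph{weak conjecture} says that $\rho(X)$ is bounded in terms of $q$ alone. They proved the weak conjecture, as well as the bound $\rho(X)\leq5$ for $q=2$. Codegree two is studied further in \cite{ABC}, and codegree one is treated for arbitrary smooth Fano varieties in \cite{CD}.

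In view of the results above, \cite[\S1.2]{BW} raises the problem of extending these conjectures to Gorenstein toric Fano varieties and to toric Fano orbifolds.

\subsection{Main results}

We show that none of the three conjectures extends, even to varieties with very mild singularities. The failure has nothing to do with minimal curves passing through singular points. All minimal components in this paper are \emph{regular} (Def.~\ref{def:regular}): the variety contains an open subset $\pr^{k-1}\times(\C^*)^q$, and the members through a general point are the lines in one copy of $\pr^{k-1}$. On a smooth toric variety every minimal component is of this form \cite{CFH}.

\begin{thm*}[Thm.~\ref{thm:main}]
Let $m\geq3$ and $c\geq1$ be integers. For each $q\in\{2,3,6\}$ there is a Gorenstein toric Fano variety $X_q$, with singular locus of codimension at least $c$ and with a regular minimal component of codegree $q$, such that:
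\begin{enumerate}
\item $\rho(X_2)=m$;
\item $X_3$ is $\Q$-factorial and $\rho(X_3)=m+1$;
\item $X_6$ is $\Q$-factorial and terminal, and $\rho(X_6)=m+1$.
\end{enumerate}
\end{thm*}

So in the theorem of Beheshti--Wormleighton smoothness cannot be weakened to smoothness in any fixed codimension, even for terminal Gorenstein orbifolds. We also determine exactly where boundedness stops.

\begin{thm*}[Thm.~\ref{thm:codegree1} + Cor.~\ref{cor:threshold}]
Gorenstein toric Fano varieties with a regular minimal component of codegree $q$ have bounded Picard rank if and only if $q\leq1$. For $q=1$ and $n\geq3$ the sharp bound is $\rho(X)\leq3$.
\end{thm*}

\begin{cor*}[Cor.~\ref{cor:cfh} + Cor.~\ref{cor:defect}]
The following hold for toric Fano varieties that are smooth in any prescribed codimension.
\begin{enumerate}
\item The inequality (\ref{eqn:cfh}) fails for terminal $\Q$-factorial Gorenstein varieties.
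\item The left side of (\ref{eqn:defect}) is unbounded for prime divisors in Gorenstein varieties.
\item It is also unbounded for subvarieties of codimension two in $\Q$-factorial Gorenstein varieties, and of codimension three in terminal $\Q$-factorial Gorenstein varieties.
\end{enumerate}
\end{cor*}

The idea is as follows. A lattice polytope with an interior lattice point $\theta$ can be made reflexive by taking wedges over its facets, as in Haase--Melnikov \cite{HM}. A facet at distance $d$ from $\theta$ costs $d-1$ extra dimensions. These dimensions raise the degree of the minimal component if the facet belongs to it, and they raise the codegree otherwise. We therefore need many facets at distance one from $\theta$ and only boundedly many further away, apart from those of the minimal component. We achieve this by placing $\theta$ very near a vertex, at offsets $1/p_j$ (up to a common factor) along the edges, and refining the lattice. The $p_j$ are pairwise coprime, which keeps the minimal component regular. They also satisfy an Egyptian fraction identity, which keeps the facet that closes up the polytope near $\theta$.

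\begin{remark*}
Our examples are singular, so they say nothing about (\ref{eqn:cfh}) or the strong conjecture for smooth varieties. We do not know whether the codegrees $3$ and $6$ are the least possible in the $\Q$-factorial and terminal cases. The dimensions of the examples grow very quickly with $m$, and we have not tried to minimise them.
\end{remark*}

\section{Background}

\subsection{Reflexive polytopes and toric varieties}

We work over $\C$ and refer to \cite{CLS} for toric geometry. Let $M$ and $N$ be dual lattices. An affine function on $M_\R$ is \emph{integral} if it takes integer values on $M$; its linear part then lies in $N$. A vertex of a $d$-dimensional polytope is \emph{simple} if it lies on exactly $d$ facets.

A full-dimensional lattice polytope $\Delta\subseteq M_\R$ is \emph{reflexive} if its facets are given by inequalities $1+v\geq0$ with $v\in N$. These vectors $v$ are the primitive ray generators of the normal fan $\Sigma$ of $\Delta$. We write $G(\Sigma)$ for the set of them, and call $P=\on{conv}G(\Sigma)$ the \emph{Fano polytope}. The cones of $\Sigma$ are the cones over the faces of $P$. The variety $X_\Sigma$ is Gorenstein and Fano, and every Gorenstein toric Fano variety arises in this way. We use the following standard facts.
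\begin{itemize}
\item $X_\Sigma$ is $\Q$-factorial if and only if all vertices of $\Delta$ are simple.
\item A divisor $\sum c_vD_v$ is $\Q$-Cartier if and only if the numbers $c_v$ satisfy every linear relation that holds among the generators of a maximal cone. Such $\Q$-divisors form a space of dimension $\rho(X_\Sigma)+\dim X_\Sigma$.
\item $X_\Sigma$ is smooth along the orbit of a cone if and only if the cone is \emph{smooth}, meaning that its generators are part of a basis of $N$. The codimension of the orbit is the dimension of the cone.
\item $X_\Sigma$ is terminal if and only if $P\cap N=G(\Sigma)\cup\{0\}$. Here $v\in P$ if and only if $1+v\geq0$ on $\Delta$.
\end{itemize}

\subsection{Primitive collections and minimal components}

\begin{definition}\label{def:regular}
Let $\Sigma$ be a complete fan. A set $\{v_1,\dots,v_k\}\subseteq G(\Sigma)$ is a \emph{regular collection} if $v_1+\dots+v_k=0$ and any $k-1$ of the $v_i$ are the generators of a smooth cone of $\Sigma$. A \emph{regular minimal component} is one obtained from a regular collection by the next lemma.
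\end{definition}

For smooth fans these are the primitive collections with sum zero, and Chen--Fu--Hwang \cite{CFH} showed that they correspond bijectively to minimal components. The direction we need does not require the rest of the fan to be smooth.

\begin{lemma}\label{lem:component}
A regular collection of size $k$ determines a minimal component of degree $k$ on $X_\Sigma$. Its members through a general point lie in the smooth locus.
\end{lemma}

\begin{proof}
The cones spanned by proper subsets of the collection form the fan of $\pr^{k-1}$ in a saturated sublattice of $N$. They define an open subset $U\cong\pr^{k-1}\times(\C^*)^q$ of $X_\Sigma$. Every complete curve in $U$ lies in a fibre of the projection $U\to(\C^*)^q$. Hence the lines in the fibres form an irreducible open subset of the space of rational curves on $X_\Sigma$, and its closure is a dominating component of degree $k$. Since the projection is proper, a limit of such lines that meets $U$ is again a line in a fibre. So the members through a point of $U$ are the lines through that point in $\pr^{k-1}$, and these form a complete family.
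\end{proof}

\subsection{Wedges}

Let $\Delta\subseteq M_\R$ be a full-dimensional lattice polytope with an interior lattice point $\theta$. For each facet choose a nonzero integral affine function that vanishes on it and is nonnegative on $\Delta$. Let $\Lambda$ be the set of these functions, and put $d_\lambda=\lambda(\theta)\geq1$. To each $\lambda\in\Lambda$ attach a \emph{block} of new coordinates $s_{\lambda,1},\dots,s_{\lambda,d_\lambda}$. The \emph{wedge} of $(\Delta,\theta)$ is
\[
\wt\Delta=\Big\{(u,s):u\in M_\R,\ \ s_{\lambda,i}\geq0,\ \ \sum_{i=1}^{d_\lambda}s_{\lambda,i}=\lambda(u)\text{ for all }\lambda\in\Lambda\Big\}.
\]
Its lattice consists of the integer solutions of the equations, with origin at the point $u=\theta$, $s=(1,\dots,1)$. This is the iterated wedge used in \cite{HM} to produce reflexive polytopes. We record the properties we need.

\begin{lemma}\label{lem:wedge}
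The polytope $\wt\Delta$ is reflexive of dimension $\dim\Delta+\sum_\lambda(d_\lambda-1)$, with one facet for each coordinate $s_{\lambda,i}$. Its vertices are the points over vertices of $\Delta$ that have at most one nonzero coordinate in each block. Such a vertex is simple if and only if its image in $\Delta$ is simple. Let $X$ be the toric variety of $\wt\Delta$.
\begin{enumerate}
\item If all vertices of $\Delta$ are simple, then $X$ is $\Q$-factorial and $\rho(X)=|\Lambda|-\dim\Delta$.
\item Suppose that $\Delta$ has exactly one non-simple vertex $u_0$, and that $u_0$ lies on $\dim\Delta+1$ facets. Then $\rho(X)=|\Lambda|-\dim\Delta-1$, and the divisor of the facet $s_{\lambda,i}=0$ is $\Q$-Cartier whenever $\lambda(u_0)\neq0$.
\item Let $S$ be a set of coordinates $s_{\lambda,i}$, and let $\Lambda_S$ be the set of $\lambda$ whose entire block lies in $S$. If the linear parts of the elements of $\Lambda_S$ are part of a lattice basis, then so are those of the elements of $S$.
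\item Suppose that every nonconstant integral affine function $\phi$ with $\phi\geq0$ on $\Delta$ and $\phi(\theta)=1$ belongs to $\Lambda$. Then $X$ is terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
The fibres of $\wt\Delta\to\Delta$ are products of simplices, which gives the dimension. Choose one coordinate in each block and set the others equal to zero. This cuts out a face of $\wt\Delta$, which is the image of $\Delta$ under an integral affine section. These faces contain the vertices of all the fibres. So the vertices of $\wt\Delta$ are as stated, and they are lattice points.

Each $s_{\lambda,i}$ is the only vanishing coordinate at some point of $\wt\Delta$, so it defines a facet. It takes the value $1$ at the origin, so $\wt\Delta$ is reflexive. At a vertex over $u$ the number of vanishing coordinates is $\sum_\lambda(d_\lambda-1)+\#\{\lambda:\lambda(u)=0\}$. This proves the claim about simple vertices, and also (1).

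In case (2), each non-simplicial maximal cone comes from a vertex over $u_0$, and there is exactly one linear relation among its generators up to scale. It is obtained from the relation among the linear parts of the $\lambda$ vanishing at $u_0$, by replacing each $\lambda$ with the sum of its block. It is therefore the same for all of these cones, and (2) follows.

For (3), recall that linear forms are part of a lattice basis if and only if they take every tuple of integer values on the lattice. Given such a tuple indexed by $S$, choose a vector in $M$ on which the linear parts of the elements of $\Lambda_S$ give the required block sums. Every other block has a coordinate outside $S$, which can be adjusted to satisfy the equation of that block.

For (4), let $\psi$ be an integral affine function that is nonnegative on $\wt\Delta$ and equal to $1$ at the origin. Write $\psi=\phi(u)+\sum\gamma_{\lambda,i}s_{\lambda,i}$ with $\phi$ integral and $\gamma_{\lambda,i}\in\Z$. Using the defining equations, we may arrange that $\min_i\gamma_{\lambda,i}=0$ for every $\lambda$. Restricting $\psi$ to a suitable one of the faces above shows that $\phi\geq0$ on $\Delta$. Now $\phi(\theta)+\sum\gamma_{\lambda,i}=1$. If $\phi(\theta)=0$, then $\phi=0$ and $\psi$ is one of the $s_{\lambda,i}$. Otherwise $\psi=\phi$, which is either the constant $1$ or an element $\lambda=s_{\lambda,1}$ with $d_\lambda=1$. So the only lattice points of the Fano polytope are its vertices and the origin.
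\end{proof}

\section{Failure of the weak conjecture}

In this section we prove the following.

\begin{thm}\label{thm:main}
Let $m\geq3$ and $c\geq1$. For each $q\in\{2,3,6\}$ there is a Gorenstein toric Fano variety $X_q$ with singular locus of codimension at least $c$ and with a regular minimal component of codegree $q$. We have $\rho(X_2)=m$ and $\rho(X_3)=\rho(X_6)=m+1$. The varieties $X_3$ and $X_6$ are $\Q$-factorial, and $X_6$ is terminal.
\end{thm}

The three varieties come from one construction with two further parameters:
\[
(e,r)=(2,1)\text{ for }X_2,\qquad (e,r)=(1,1)\text{ for }X_3,\qquad (e,r)=(1,2)\text{ for }X_6.
\]
We start with the arithmetic input. It is a variant of Sylvester's sequence, which is a familiar source of extremal reflexive simplices \cite{Nil07}. For $ec=1$ the identity below is the one satisfied by Giuga sequences \cite{BBBG}, the first case being $\frac12+\frac13+\frac15=1+\frac1{30}$.

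\begin{lemma}\label{lem:egypt}
There are integers $p_1,\dots,p_m\geq2$, coprime to each other and to $ec$, whose product $L$ satisfies
\begin{equation}\tag{$\diamondsuit$}\label{eqn:egypt}
ec\sum_{j=1}^m\frac1{p_j}=1+\frac1L.
\end{equation}
\end{lemma}

\begin{proof}
Put $L_0=1$. For $1\leq j<m$ put $p_j=ecL_{j-1}+1$ and $L_j=L_{j-1}p_j$. By induction, $ec\sum_{i\leq j}1/p_i=1-1/L_j$. Taking $p_m=ecL_{m-1}-1$ gives (\ref{eqn:egypt}). Each $p_j$ is congruent to $\pm1$ modulo $ec\,p_1\cdots p_{j-1}$, which gives the coprimality.
\end{proof}

Set $D=(mc+1)L$ and $k=D!$. Let $M=\Z^{m+2}$, with coordinates $a,h,z_1,\dots,z_m$. Define integral affine functions
\begin{align*}
x_j&=p_j(a-z_j)+ch\quad(1\leq j\leq m), & x_0&=k-x_1-\dots-x_m,\\
g&=(2c+1)h-x_1-x_2, & w&=L(a-1)+h,\\
f&=2+e(m-1)a+h-e(z_1+\dots+z_m).
\end{align*}
Let $\Delta$ be the set on which the $2m+3$ functions in
\[
\Lambda=\{x_0,\dots,x_m\}\cup\{z_3,\dots,z_m\}\cup\{a,g,w,f\}
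\]
are all nonnegative. Let $\theta\in M$ be the point with $a=z_1=\dots=z_m=1$ and $h=r$. The values at $\theta$ are
\begin{equation}\tag{$\spadesuit$}\label{eqn:values}
\begin{gathered}
x_1=\dots=x_m=cr,\qquad x_0=k-mcr,\\
z_j=a=1,\qquad g=w=r,\qquad f=2-e+r.
\end{gathered}
\end{equation}
These are positive, so $\theta$ is an interior point of $\Delta$. We also write $u_0$ for the point with $a=z_1=\dots=z_m=1$ and $h=0$.

\begin{prop}\label{prop:vertices}
The set $\Delta$ is a lattice polytope, and the elements of $\Lambda$ define distinct facets.
\begin{enumerate}
\item If $e=1$, every vertex is simple. If $e=2$, the only non-simple vertex is $u_0$, and the functions in $\Lambda$ vanishing there are $x_1,\dots,x_m,g,w,f$.
\item On the facet $f=0$ we have $z_j>0$ for all $j\geq3$. At the points of this facet where $a=0$ we also have $g>0$ and $w>0$.
\item For each $0\leq j\leq m$ there is a simple vertex at which $f=0$ and $x_j=k$.
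\end{enumerate}
\end{prop}

\begin{proof}
We pass to coordinates adapted to the vertices. Put $K=(2c+1)L$ and
\[
b_0=\frac gK,\qquad b_1=\frac{x_1}K,\qquad b_2=\frac{x_2}K,\qquad t_j=\frac{x_j}{p_j}\quad(1\leq j\leq m).
\]
Then $b:=b_0+b_1+b_2=h/L$, and $t_i=(K/p_i)b_i$ for $i=1,2$. We have
\[
z_j=\ell_j-t_j,\quad\text{where}\quad\ell_j=a+\frac{cL}{p_j}\,b,\qquad\text{and}\qquad w=L(a+b-1).
\]
Thus $a,b_0,b_1,b_2,t_3,\dots,t_m$ are linear coordinates on $M_\R$, and a point at which they are all integers lies in $M$. The identity (\ref{eqn:egypt}) gives $f=2+e\sum_{j=1}^mt_j-ea-b$, that is,
\begin{equation}\tag{$\heartsuit$}\label{eqn:f}
f=2+e\sum_{j\geq3}t_j+\gamma_1b_1+\gamma_2b_2-(ea+b_0),\qquad\gamma_i=\frac{eK}{p_i}-1\in\Z_{>0}.
\end{equation}
The new coordinates are nonnegative on $\Delta$. The inequality $x_0\geq0$ bounds $b_1,b_2,t_3,\dots,t_m$, and then $f\geq0$ bounds $a$ and $b_0$. So $\Delta$ is a polytope of dimension $m+2$. At each vertex at least $m+2$ functions in $\Lambda$ vanish. We consider two cases.

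\smallskip
\noindent Case \textbf{(a)}: $f>0$. On $\Delta$ we have $\ell_j\geq a+b\geq1$. So for each $j\geq3$ at most one of $x_j,z_j$ vanishes, and at most three of $a,g,x_1,x_2$ vanish. Moreover
\begin{equation}\tag{$\clubsuit$}\label{eqn:sum}
x_1+\dots+x_m\leq Kb+\sum_{j\geq3}p_j\ell_j\leq D(a+b).
\end{equation}
Since $k>D$, at most one of $w,x_0$ vanishes. Altogether at most $(m-2)+3+1=m+2$ functions vanish, so at a vertex each of these bounds is attained.

It follows that the vertex is simple, that $t_j\in\{0,\ell_j\}$ for each $j\geq3$, and that exactly one of $a,b_0,b_1,b_2$ is nonzero. Let $\xi$ be its value. The vertex equals $\xi u$ for a point $u$ whose new coordinates are integers. If $w=0$, then $\xi=1$. If $x_0=0$, then $\xi=k/d$ with $d=(x_1+\dots+x_m)(u)$. By (\ref{eqn:sum}) the positive integer $d$ is at most $D$, so it divides $k$. In both cases the vertex lies in $M$.

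\smallskip
\noindent Case \textbf{(b)}: $f=0$. By (\ref{eqn:f}) we have $e\ell_j\geq ea+b_0>et_j$ for $j\geq3$, so $z_j>0$. We also have
\[
e(a+b)\geq ea+b_0\geq2.
\]
Hence $a$ and $g$ do not both vanish. Furthermore, $w=0$ forces $e=2$ and equality throughout. Then $a=1$ and all the other new coordinates are zero, so the point is $u_0$. This proves (2). For $e=2$ the lattice point $u_0$ is a vertex, and the functions vanishing there are those listed in (1).

At any other vertex with $f=0$, the remaining functions that can vanish are at most $m$ of $x_0,\dots,x_m$ and at most one of $a,g$. So the vertex is simple, one $x_j$ equals $k$ while the others vanish, and exactly one of $a,b_0$ vanishes. The other is determined by (\ref{eqn:f}). As $2K$ and all the $p_j$ divide $k$, the new coordinates are integers. Conversely, for each $j$ the equations $f=a=0$ and $x_i=0$ for $i\neq j$ define a point of $\Delta$. This proves (1) and (3).

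\smallskip
Finally, each function in $\Lambda$ vanishes at some vertex where exactly $m+2$ of them vanish. For $f$, $a$ and the $x_j$, use the vertices just found. For $g$, $w$ and the $z_j$, use the vertex with $a=t_3=\dots=t_m=1$ and $b=0$. Hence the functions in $\Lambda$ define distinct facets.
\end{proof}

Let $X=X_\Sigma$ be the Gorenstein toric Fano variety of the wedge of $(\Delta,\theta)$. The block sizes are given by (\ref{eqn:values}). In particular, the blocks of $x_0,\dots,x_m$ contain $k$ coordinates in total.

\begin{prop}\label{prop:component}
The $k$ ray generators in the blocks of $x_0,\dots,x_m$ form a regular collection. The corresponding minimal component has codegree $3r+1-e$.
\end{prop}

\begin{proof}
The sum of these $k$ coordinates is the constant $k$, so their linear parts sum to zero. By Prop.~\ref{prop:vertices}(3) and Lem.~\ref{lem:wedge}, any $k-1$ of them vanish at a simple vertex of $\wt\Delta$. They therefore generate a cone of $\Sigma$.

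The map $(x_1,\dots,x_m)\colon M\to\Z^m$ is surjective. Indeed, given $\mu\in\Z^m$, the Chinese remainder theorem provides $h$ with $ch\equiv\mu_j\bmod p_j$ for all $j$, and we take $a=0$ and $z_j=(ch-\mu_j)/p_j$. It follows that our $k$ linear forms take every $k$-tuple of integer values with sum zero on the lattice of $\wt\Delta$. So any $k-1$ of them are part of a basis.

By Lem.~\ref{lem:wedge} and (\ref{eqn:values}),
\[
\dim X=(m+2)+(k-m-1)+2(r-1)+(1-e+r)=k+3r-e.\qedhere
\]
\end{proof}

We turn to the singularities of $X$.

\begin{prop}\label{prop:singular}
The singular locus of $X$ has codimension at least $c$.
\end{prop}

\begin{proof}
The block of each $x_j$ consists of at least $c$ generators, which are linearly independent by Prop.~\ref{prop:component}. So it suffices to show that a cone of $\Sigma$ that does not contain the whole of any such block is smooth. By Lem.~\ref{lem:wedge}(3) and Prop.~\ref{prop:vertices}(2), we need only check that the linear parts of each of the sets
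\[
\{a,w,g,z_3,\dots,z_m\},\qquad\{f,a\},\qquad\{f,g,w\}
\]
are part of a basis of the lattice dual to $M$. Note that
\[
g=h-(p_1+p_2)a+p_1z_1+p_2z_2.
\]
The first set generates the same lattice as $a$, $h$, $p_1z_1+p_2z_2$, $z_3,\dots,z_m$. These are part of a basis because $p_1$ and $p_2$ are coprime. For the second set, observe that $h$ has coefficient $1$ in $f$.

For the third set we check linear independence modulo each prime. The linear parts of $g$ and $w$ are independent by the first case, and they do not involve $z_3$. The coefficient of $z_3$ in $f$ is $-e$, so only the prime $2$ remains, and only when $e=2$. Then $L$ and $p_1$ are odd. Modulo $2$ the linear parts of $f$ and $w$ are $h$ and $a+h$, while $g$ involves $z_1$.
\end{proof}

\begin{prop}\label{prop:terminal}
If $(e,r)=(1,2)$, then $X$ is terminal.
\end{prop}

\begin{proof}
We apply Lem.~\ref{lem:wedge}(4). Let $\phi$ be an integral affine function with $\phi\geq0$ on $\Delta$ and $\phi(\theta)=1$. The points obtained from $\theta$ by changing $h=2$ to $h=0$ or to $h=4$ lie in $\Delta$. So the coefficient of $h$ in $\phi$ has absolute value at most $\frac12$, and hence is zero.

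Next, $\Delta$ contains the box
\[
h=6L,\qquad -1\leq z_1,z_2\leq3,\qquad 0\leq a,z_3,\dots,z_m\leq3.
\]
Indeed, on this box $0<x_j\leq10cL$ for $j\geq1$, so $x_0\geq k-10D>0$. We also have $g\geq6L-4(p_1+p_2)>0$, $w\geq5L$, and $f\geq6L-3m>0$.

Since $\phi$ does not depend on $h$, it equals $1$ at the point of the box with $a=z_1=\dots=z_m=1$. Changing $z_1$ or $z_2$ by $\pm2$ shows that their coefficients in $\phi$ vanish. Increasing one of $a,z_3,\dots,z_m$ by $2$ shows that its coefficient is nonnegative. Setting $a=z_3=\dots=z_m=0$ shows that the constant term is nonnegative. These nonnegative integers sum to $1$, so $\phi$ is one of $1,a,z_3,\dots,z_m$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Prop.~\ref{prop:component}, the three choices of $(e,r)$ give regular minimal components of codegree $2$, $3$ and $6$. We have $|\Lambda|-\dim\Delta=m+1$, so the claims on the Picard rank and on $\Q$-factoriality follow from Prop.~\ref{prop:vertices}(1) and Lem.~\ref{lem:wedge}. The remaining claims are Props.~\ref{prop:singular} and~\ref{prop:terminal}.
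\end{proof}

\begin{remark*}
The first step of the proof in \cite[\S3]{BW} bounds the number of primitive collections obtained by adding one generator to a cone of given dimension. This step fails for $X_3$. The two generators in the block of $f$ form a primitive collection with the generator of each of $z_3,\dots,z_m$.
\end{remark*}

For large $m$, Thm.~\ref{thm:main} contradicts the singular versions of both the weak and the strong conjecture. The inequality of Chen--Fu--Hwang fails after taking products.

\begin{cor}\label{cor:cfh}
For every $c$ there is a terminal $\Q$-factorial Gorenstein toric Fano variety, with singular locus of codimension at least $c$, that has a regular minimal component violating (\ref{eqn:cfh}).
\end{cor}

\begin{proof}
Take $X_6$ with $m\geq13$, and let $X=X_6\times S^d$, where $S$ is the del Pezzo surface of degree six. The regular collection of $X_6$ is also one for $X$. It has degree $k$ and codegree $q=6+2d$, while $\rho(X)=m+1+4d\geq2q+2$. Since $k$ is even and larger than $8$, we can choose $d$ so that $q=k-2$. Then $n=\dim X=2k-3$ and
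\[
\rho(X)\cdot(k-1)\geq(2k-2)(k-1)>(2k-3)(k-1)=\frac{n(n+1)}2.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:defect}
The varieties $X=X_2,X_3,X_6$ contain irreducible torus-invariant subvarieties $Z$ of codimension $1,2,3$ respectively such that $\rho(X)-\dim N_1(Z,X)\geq m-2$.
\end{cor}

\begin{proof}
Let $Z$ correspond to the face of $\wt\Delta$ on which the block of $f$ vanishes. This face contains a simple vertex, so $Z$ has codimension $f(\theta)=2-e+r$. Let $E_j$ be the divisor of the facet $z_j=0$, for $3\leq j\leq m$. It is $\Q$-Cartier by Lem.~\ref{lem:wedge} and disjoint from $Z$ by Prop.~\ref{prop:vertices}(2). So its class vanishes on $N_1(Z,X)$.

A linear relation among the classes of the $E_j$ would give a nontrivial character whose divisor is supported on $\bigcup E_j$. Such a character would be orthogonal to the maximal cone of a vertex with $f=0$, which is impossible. So these $m-2$ classes are independent.
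\end{proof}

\section{Sharp bounds for codegree at most one}

The codegree of $X_2$ cannot be lowered. In codegree one the bound known for smooth varieties \cite{CFH,CD} holds for all Gorenstein toric Fano varieties, whether or not they are $\Q$-factorial.

\begin{thm}\label{thm:codegree1}
Let $X=X_\Sigma$ be a Gorenstein toric Fano variety of dimension $n\geq3$ with a regular minimal component of codegree $1$. Then $\rho(X)\leq3$.
\end{thm}

The bound is attained by the blowup of $\pr^{n-1}\times\pr^1$ along a hyperplane in one fibre over $\pr^1$.

\begin{proof}
Let $v_1,\dots,v_n$ be the regular collection. Its span is the kernel $H$ of a primitive linear form $\pi\in M$, and $H$ is the union of the smooth cones spanned by proper subsets of the collection. So the lattice points of the Fano polytope $P$ in $H$ are $0,v_1,\dots,v_n$, and no cone of $\Sigma$ has points strictly on both sides of $H$.

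Let $S^+$ and $S^-$ be the sets of lattice points of $P$ with $\pi>0$ and with $\pi<0$. We use an observation of Nill \cite{Nil05}: two lattice points of $P$ that lie on no common facet have their sum in $P$. This holds because the facet inequalities of $P$ have the form $\omega\leq1$ with $\omega\in M$. Hence
\[
S^++S^-\subseteq P.
\]
Choose $u^\pm\in S^\pm$ with $|\pi(u^\pm)|$ minimal. Since $u^++u^-\in P$, minimality gives $\pi(u^+)=-\pi(u^-)$. If we add $u^-$ repeatedly to a point of $S^+$, we stay in $P$ up to and including the first point with $\pi\leq0$. By minimality that point lies in $H$. So each vertex $y$ of $P$ in $S^+$ is of one of two types:
\begin{itemize}
\item[\textbf{(a)}] $y=v_i-du^-$ for some $i$ and some integer $d\geq1$;
\item[\textbf{(b)}] $y=-du^-$ for some integer $d\geq1$.
\end{itemize}
There is at most one vertex of type \textbf{(b)}. The same description holds for $S^-$, with $u^+$ in place of $u^-$.

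The functions $\phi$ on $N_\R$ that are linear on each cone of $\Sigma$ form a space of dimension $n+\rho(X)$. Each is determined by its values on the vertices of $P$. Suppose that $\phi(v_1)=\dots=\phi(v_n)=0$. It suffices to show that such $\phi$ depend on at most three parameters.

Let $y=v_i-du^-$ and $y'=v_j-d'u^-$ be vertices of type \textbf{(a)} in $S^+$. Since $n\geq3$, there is an $(n-1)$-dimensional cone of $\Sigma$ in $H$ containing $v_i$ and $v_j$. It is a face of a maximal cone on the side $\pi\geq0$. Let $\omega=1$ be the corresponding facet of $P$. Then $\omega(u^-)\leq0$, because $u^-$ is not on this facet. On the other hand $1\geq\omega(y)=1-d\,\omega(u^-)$. So $\omega(u^-)=0$, and $y$ and $y'$ both lie on the facet. Linearity of $\phi$ on this cone gives $\phi(y)/d=\phi(y')/d'$.

Thus the values of $\phi$ on the vertices in $S^+$ depend on at most two parameters, and on two only if both types occur. The same is true of $S^-$. It remains to rule out two parameters on each side.

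Suppose that both types occur in $S^+$. By convexity $-u^-\in P$, and $v_i-u^-\in P$ for some $i$. We may then take $u^+=-u^-$. If $S^-$ had a vertex of type \textbf{(a)}, we would have $v_j+u^-\in P$ for some $j$, and so
\[
v_i+v_j=(v_i-u^-)+(v_j+u^-)\in P.
\]
This is impossible, since $v_i$ and $v_j$ lie on a common facet. Hence $\rho(X)\leq3$.
\end{proof}

\begin{cor}\label{cor:threshold}
Gorenstein toric Fano varieties with a regular minimal component of codegree $q$ have bounded Picard rank if and only if $q\leq1$.
\end{cor}

\begin{proof}
If $q=0$, the cones spanned by proper subsets of the regular collection cover $N_\R$, so $X=\pr^n$. If $q=1$, apply Thm.~\ref{thm:codegree1} for $n\geq3$ and the bound $\rho(X)\leq4$ of \cite{Cas06} for $n=2$. If $q\geq2$, the varieties $X_2\times(\pr^1)^{q-2}$ have regular minimal components of codegree $q$ and Picard rank $m+q-2$, with $m\geq3$ arbitrary.
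\end{proof}

\end{document}
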